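# Spatiotemporal Dispersion and Universal Designer Quasi-Particle Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an integrable $N$-component Gross–Pitaevskii (GP) model whose dispersion coefficient is an arbitrary positive function of position and time. We give its Lax pair and bright vector solitons, and prove that these solitons are universal. On any bounded window, one exact multi-soliton reproduces arbitrarily prescribed time-dependent densities of all components, and even a prescribed spin texture. The total density is exact, and the remaining error is arbitrarily small in $L^1$, uniformly in time. All components see the same mass, trap and interaction. A second theorem gives a weaker approximation on the whole line, without a reservoir.

**Keywords:** Dressing transformation; Bright soliton; GP equation; Inverse design.

## 1. Introduction

Since Bose–Einstein condensates were first observed [1,2], shaping matter waves has been a central aim of cold atom physics. In one dimension and in scaled units, a condensate obeys the GP equation
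$$i\psi_t+\psi_{xx}+g|\psi|^2\psi+V\psi=0,\tag{1}$$
where $g$ measures the binary interaction and $V$ describes the trap. For special $g$ and $V$ the equation is integrable, and its solitons can be manipulated exactly [3].

Mixtures have in addition a polarization, which records how the density is shared among the components. In the integrable Manakov system [4], collisions change this polarization [5], and they can carry out logic operations [6,7]. In the scalar equation, the problem of realizing finitely many prescribed collision events with one multi-soliton has recently been studied in [8].

For quasi-particles such as excitons and polaritons, the effective mass may also vary in space. An integrable scalar model of this kind was given in [9]. Radha, Vinayagam, Shin and Porsezian [10] extended it to two components with a static dispersion $k(x)$. From several examples they proposed that condensates with desired densities and geometries could be fabricated. Kanna et al. [11] treated Rabi coupling and three components, again with static dispersion. For one component, He and Li [12] designed integrable coefficients by a point transformation, and Özemir and Güngör [13] found the Painlevé conditions and transformations for coefficients depending on both $x$ and $t$.

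These works do not determine which pairs of densities can be fabricated. Inverse engineering [14,15] produces a potential for one prescribed density, but applied to a mixture it needs a different potential for each component and does not preserve integrability. A change of coordinate preserves integrability, but multiplies all densities by the same factor. Their ratios must therefore come from the soliton dynamics.

In this paper we extend the model of [10] to arbitrary $k(x,t)$ and prove that the dynamics can supply any ratios. Theorem 1 designs all $N$ densities and their relative phases on a window, with no spin-dependent field. Theorem 2 designs $N$ densities on the whole line, without a reservoir. To our knowledge, no such universality result was known for an integrable condensate model. The transformation in Section 2 is a vector form of that in [13], and the soliton formula in Section 3 is standard. The new results are the steering lemmas and the two theorems of Section 4.

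## 2. Model and Lax pair

Let $k(x,t)$, $\sigma(t)$ and $A_1(t),\dots,A_N(t)$ be arbitrary smooth positive functions. Define $X(x,t)$, $T(t)$ and $\varphi(x,t)$ by
$$X_x=\sqrt{\sigma/k},\qquad T=\int_0^t\sigma\,dt',\qquad \varphi_x=-\frac{X_tX_x}{2\sigma},\tag{2}$$
with $X(0,t)$ and $\varphi(0,t)$ arbitrary. Every smooth $X$ with $X_x>0$ arises in this way. The model is
$$i\psi_{j,t}+(k\psi_{j,x})_x+2\sqrt{\sigma k}\,\sum_{l=1}^NA_l^2|\psi_l|^2\psi_j+\Big(V+i\frac{\dot A_j}{A_j}\Big)\psi_j=0,\tag{3}$$
with the real trap, common to all components,
$$V=\varphi_t+k\varphi_x^2+\frac{k_{xx}}4-\frac{k_x^2}{16k}.\tag{4}$$
The kinetic term is Hermitian, so $|\psi_j|^2$ is the particle density. There is no gain or loss when the $A_j$ are constant.

Put
$$\psi_j=A_j^{-1}X_x^{1/2}e^{i\varphi}\,q_j(X,T).\tag{5}$$
On substitution in (3), the coefficient of $q_{j,X}$ is proportional to $i(X_t+2kX_x\varphi_x)$, which vanishes by (2). The imaginary part of the coefficient of $q_j$ is proportional to $\frac12X_{xt}+(kX_x\varphi_x)_x=0$, and its real part vanishes by (4). What remains is the Manakov system
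$$iq_T+q_{XX}+2|q|^2q=0,\qquad q\in\mathbb C^N.\tag{6}$$

Hence (3) is the compatibility condition of the Lax pair
$$\Phi_x=X_x\,\mathcal U\Phi,\qquad \Phi_t=(X_t\,\mathcal U+\sigma\mathcal V)\Phi,$$
$$\mathcal U=\begin{pmatrix}0&-q^\dagger\\ q&zI\end{pmatrix},\qquad \mathcal V=iz\,\mathcal U+i\begin{pmatrix}-|q|^2&q_X^\dagger\\ q_X&qq^\dagger\end{pmatrix},\tag{7}$$
where $z$ is the spectral parameter and $q$ is expressed through $\psi$ by (5). Indeed, the curvature of this pair is $\sigma X_x(\mathcal U_T-\mathcal V_X+[\mathcal U,\mathcal V])$, which vanishes exactly when (6) holds.

The model of [10] is the case $N=2$, $k_t=0$. In the notation used there, take $\sigma=I^2$, $\varphi=\Pi$ and the same $X$, and replace $A_j$ by $A_jI^{-1/2}$. The wave functions of [10] are then $\sqrt k\,e^{-i\theta_j}\psi_j$.

## 3. Construction of bright vector solitons

We use the dressing formula [16,17]. Take distinct numbers $\zeta_a=\eta_a+i\xi_a$ with $\eta_a>0$, and nonzero vectors $v_a\in\mathbb C^{1+N}$, $a=1,\dots,n$. Denote the basis vectors by $e_0,\dots,e_N$. Set
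$$M_{ab}=\frac{v_a^\dagger v_b}{\bar\zeta_a+\zeta_b},\qquad Y=(v_1,\dots,v_n),\qquad \Gamma=YM^{-1}Y^\dagger=\begin{pmatrix}*&q^\dagger\\ q&S\end{pmatrix}.\tag{8}$$
The matrix $M$ is positive definite, since it is the Gram matrix of the independent functions $e^{-\zeta_a\tau}v_a$ on $\tau>0$. The following properties are immediate.

- $\Gamma$ depends only on the complex lines through the $v_a$, and not on the order of the pairs $(\zeta_a,v_a)$.
- For fixed $\zeta_a$, it is uniformly continuous in these lines, because projective space is compact.
- If all $v_a$ are multiplied by a unitary matrix $O$, it becomes $O\Gamma O^\dagger$.
- If all $\zeta_a$ are multiplied by $\Lambda>0$, it becomes $\Lambda\Gamma$.

Throughout, $\|\cdot\|$ is the trace norm. The distance between two lines is the norm of the difference of their orthogonal projections.

The next lemma is one step of the Blaschke–Potapov factorization [18]. We call this step *peeling* a soliton.

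**Lemma 1.** *Let $P_1$ be the orthogonal projection onto $v_1$. Then $\Gamma=2\eta_1P_1+\tilde\Gamma$, where $\tilde\Gamma$ is built from the parameters $\zeta_b$, $b\ge2$, and the vectors*
$$\tilde v_b=\Big(I-\frac{2\eta_1P_1}{\zeta_b+\bar\zeta_1}\Big)v_b.\tag{9}$$

*Proof.* The matrix in (9) has determinant $(\zeta_b-\zeta_1)/(\zeta_b+\bar\zeta_1)$, so $\tilde v_b\ne0$. Let $J$ be the $n\times(n-1)$ matrix with first row $(-M_{1b}/M_{11})_{b\ge2}$ and the identity below it. Then $YJ=\tilde Y$ and $MJ=\binom{0}{\tilde M}$, where $\tilde M$ is the Schur complement of $M_{11}$. Block inversion gives $\Gamma=2\eta_1P_1+\tilde Y\tilde M^{-1}\tilde Y^\dagger$.

With $K=\operatorname{diag}(\zeta_a)$ we have $K^\dagger M+MK=Y^\dagger Y$. Multiplying by $J^\dagger$ on the left and $J$ on the right gives $\tilde K^\dagger\tilde M+\tilde M\tilde K=\tilde Y^\dagger\tilde Y$, where $\tilde K=\operatorname{diag}(\zeta_b)_{b\geq2}$. So $\tilde M$ is the matrix in (8) for the new data. ∎

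We call $2\eta_a$ the *mass* of soliton $a$. Lemma 1 has three consequences. The last two are the known collision rules [4,19].

**(M)** Peeling all solitons gives $\Gamma=\sum_a2\eta_aP_a$ with rank-one projections $P_a$. Any chosen solitons can be peeled last. Omitting them therefore changes $S$ in norm by at most their total mass.

**(R)** Call a soliton *right* if its line is that of $e_0$. Peeling it adds nothing to $S$. It multiplies entry $0$ of every other $v_b$ by $\beta(\zeta_b)$, where $\beta(z)=(z-\zeta)/(z+\bar\zeta)$.

**(L)** Call a soliton *left* if its line is that of $(0,p)$, with $|p|=1$. Peeling it adds $2\eta\,pp^\dagger$ to $S$. It multiplies the last $N$ entries of every other $v_b$ by $B(\zeta_b)$, where
$$B(z)=I-\frac{2\eta\,pp^\dagger}{z+\bar\zeta}.\tag{10}$$

Under (R) and (L), the other right solitons stay right and the other left solitons stay left.

Now choose nonzero $c_a\in\mathbb C^N$ and put
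$$v_a=(1,u_a),\qquad u_a=c_a\,e^{\zeta_aX+i\zeta_a^2T}.\tag{11}$$
A single soliton has velocity $2\xi_a$. Its line approaches $e_0$ when it lies far to the right of the point $X$, and $(0,c_a)$ when it lies far to the left.

**Lemma 2.** *The vector $q$ given by (8) and (11) solves (6), and*
$$S(X,T)=\int_{-\infty}^Xqq^\dagger\,dX'.\tag{12}$$
*The limit $S(+\infty)$ is independent of $T$ and has trace $\sum_a2\eta_a$.*

*Proof.* Let $U=(u_1,\dots,u_n)$, and let $\mathbf 1$ be the column of ones. Put $Z=UM^{-1}$ and $h=M^{-1}\mathbf 1$, so that $q=Z\mathbf 1$ and $S=ZU^\dagger$. We have
$$U_X=UK,\quad U_T=iUK^2,\quad M_X=U^\dagger U,\quad M_T=i(U^\dagger UK-K^\dagger U^\dagger U).$$
The relation $K^\dagger M+MK=\mathbf 1\mathbf 1^\dagger+U^\dagger U$ gives $UKM^{-1}=qh^\dagger+SZ-ZK^\dagger$. Hence
$$Z_X=qh^\dagger-ZK^\dagger,\qquad h_X=-Z^\dagger q,\qquad S_X=qq^\dagger.$$
Using the same relation in $UK^2M^{-1}$ gives
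$$-iZ_T=q_Xh^\dagger-qh^\dagger K^\dagger+Z(K^\dagger)^2+qq^\dagger Z=Z_{XX}+2qq^\dagger Z.$$
Multiplication by $\mathbf 1$ yields (6). The limits of $S$ at $X=\mp\infty$ follow from continuity and the rules (R) and (L). ∎

We call $q$, and the corresponding $\psi$ in (5), a *multi-soliton*. By (M) and (12), a light soliton changes the cumulative densities only slightly, at every point and at every stage of its collisions.

We shall use the cumulative mass as a coordinate, so we must be able to remove zeros of $q$.

**Lemma 3.** *Let $N\ge2$. Add to a multi-soliton $q$ one soliton with a new parameter $\zeta$ and vector $c$. For almost every $c$, the resulting solution has no zeros in the $(X,T)$ plane.*

*Proof.* Peel the old solitons first. The new solution is $q+2\eta\,w'\bar w_0/|w|^2$, where $w=(w_0,w')=G(X,T)(1,c)$ and the matrix $G$ is smooth and invertible. Suppose it vanishes at $(X,T)$. There are two cases.

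- If $q(X,T)\neq0$, the line of $w$ is that of $(1,-\tau q(X,T))$ for some $\tau>0$. This leaves three real parameters $(X,T,\tau)$.
- If $q(X,T)=0$, then $w'=0$ or $w_0=0$. The zero set of the nonzero real-analytic function $q$ lies in countably many smooth curves. This leaves at most $1+(2N-2)$ real parameters.

The exceptional lines $G^{-1}w$ thus lie in countably many smooth images of manifolds of dimension at most $2N-1$. They form a null set in $\mathbb{CP}^N$. ∎

## 4. Matter wave solitons and their interaction

### 4.1 A soliton with a prescribed density

We begin with the elementary case in which all components share one profile. As in [15], the construction follows the cumulative distribution.

Let $F(x,t)$ be smooth, with $F_x>0$, $F(-\infty,t)=0$ and $F(+\infty,t)=1$. The soliton $q=\frac12\operatorname{sech}(X/2)\,e^{iT/4}p$, with $p_j=N^{-1/2}$, has $\operatorname{tr}S=(1+e^{-X})^{-1}$. Choose
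$$X=\ln\frac F{1-F},\qquad k=\sigma\,\frac{F^2(1-F)^2}{F_x^2},\qquad A_j^2=\frac1{N\mathcal N_j(t)}.\tag{13}$$
Then (5) gives $|\psi_j|^2=\mathcal N_j(t)F_x$ exactly, for any smooth positive particle numbers $\mathcal N_j(t)$.

For example, the dispersion
$$k=\sigma\Big(\frac{e^x}{e^x+\cosh d(t)}+\frac1{1+e^x\cosh d(t)}\Big)^{-2},$$
with $X(0,t)=0$, gives $F_x=\frac18\sum_\pm\operatorname{sech}^2\frac12\big(x\pm d(t)\big)$. The soliton splits and recombines on an arbitrary schedule $d(t)$, without radiation.

Time-dependent dispersion is needed for exact design of this generality. If $k_t=0$, then for every multi-soliton $\sqrt k\,|\psi_j|^2$ is an analytic function of $\int dx/\sqrt k$. Two density profiles at different times that agree on an interval then agree everywhere. The multi-solitons of [10] therefore cannot reshape one region while leaving another intact.

### 4.2 Steering of polarizations

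To design the components independently, we send light *control solitons* through a row of resting ones. The use of solitons as operators on other solitons goes back to [6]. Here we need them to make any number of polarizations follow independent paths, in small steps.

**Lemma 4.** *Let $\kappa_1,\dots,\kappa_n>0$ be distinct, let $y_a(t)\in\mathbb C^N$ be smooth unit vectors on $[0,1]$, and let $\delta>0$. There are distinct $\zeta_1,\dots,\zeta_R$ with $0<\eta_s<\delta$ and $\xi_s<0$, and unit vectors $p_s$, with the following property. Let $B_s$ be the matrix (10) for $(\zeta_s,p_s)$, and put $W_0=I$ and $W_r=B_r\cdots B_1$. Then for all $a$, all $r$ and all $t\in[(r-1)/R,\,r/R]$, the line of $W_{r-1}(\kappa_a)y_a(0)$ is within $\delta$ of the line of $y_a(t)$.*

*Proof.* Put $C_a=\dot y_ay_a^\dagger$, so that $\dot y_a=C_ay_a$. Consider the equations
$$\sum_{\nu=1}^{2n}\frac{H_\nu}{\kappa_a+i\nu}=-C_a,\qquad \sum_{\nu=1}^{2n}\frac{H_\nu}{-\kappa_a+i\nu}=C_a^\dagger,\qquad a=1,\dots,n,\tag{14}$$
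for $N\times N$ matrices $H_\nu(t)$. The coefficient matrix is an invertible Cauchy matrix, so there is a unique solution, smooth in $t$. Taking adjoints exchanges the two sets of equations. By uniqueness, the $H_\nu$ are Hermitian. Choose a constant $\lambda$ with $H_\nu(t)+\lambda I\ge I$ for all $\nu$ and $t$.

Divide $[0,1]$ into equal steps of length $\Delta$. At the start of each step, diagonalize
$$H_\nu+\lambda I=\sum_{l=1}^Nh_{\nu l}\,p_{\nu l}p_{\nu l}^\dagger.$$
For this step use $2nN$ solitons, with vectors $p_{\nu l}$, masses $2\eta=\Delta h_{\nu l}$ and $\xi=-\nu+O(\Delta^2)$. The $O(\Delta^2)$ terms are chosen to make all parameters distinct. By (14), the product of their matrices at $z=\kappa_a$ is
$$I+\Delta\,(C_a-\gamma_aI)+O(\Delta^2),\qquad \gamma_a=\lambda\sum_\nu\frac1{\kappa_a+i\nu}.$$
Partial products within a step are $I+O(\Delta)$. All these bounds are uniform over the steps.

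This is Euler's scheme for $\dot y=(C_a-\gamma_a)y$, whose solution starting at $y_a(0)$ is $e^{-\gamma_at}y_a(t)$. The accumulated error is $O(\Delta)$, and the scalar factor does not change the line. Take $\Delta$ small. ∎

Control solitons will be released one at a time. We set
$$|c_s|=e^{2\eta_s\xi_sT_s},\qquad T_s=(s-\tfrac12)\Theta,\qquad \sigma=R\Theta,\tag{15}$$
so that $|u_s|=\exp\big(\eta_s[X-2\xi_s(T-T_s)]\big)$. Call the interval $(r-1)/R\le t\le r/R$ *stage $r$*. During this stage, $|T-T_s|\ge\Theta/2$ for every $s\ne r$. Hence, as $\Theta\to\infty$, all controls except the $r$-th approach right or left solitons, uniformly on any fixed bounded interval of $X$.

### 4.3 Designing all components on a window

**Theorem 1.** *Let $N\ge2$. Let $\Psi:[-L,L]\times[0,1]\to\mathbb C^N$ be continuous, with $\rho=|\Psi|^2$ smooth and positive. For every $\varepsilon>0$ there is a model (3) on $\mathbb R\times[0,1]$, with all $A_j=1$, constant $\sigma$, and $k$ constant for $|x|\ge L+1$, which has a multi-soliton $\psi$ satisfying*
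$$|\psi|^2=\rho\ \text{ on }[-L,L]\times[0,1],\qquad \sup_{0\le t\le1}\int_{-L}^L\|\psi\psi^\dagger-\Psi\Psi^\dagger\|\,dx\le\varepsilon.\tag{16}$$

Taking $\Psi_j=\sqrt{\rho_j}$ gives, for any continuous $\rho_j\ge0$ with smooth positive sum,
$$\sup_t\ \sum_j\int_{-L}^L\big|\,|\psi_j|^2-\rho_j\big|\,dx\le\varepsilon.$$
The targets need not satisfy any equation of motion or conservation law.

*Proof.* **Step 1: the target in the mass coordinate.** Put
$$F(x,t)=\int_{-L}^x\rho\,dx',\qquad \mathcal N(t)=F(L,t),\qquad \mu=1+\max_t\mathcal N(t).$$
Define a unit vector $\pi(m,t)$ by $\pi(F(x,t),t)=\Psi/|\Psi|$, and continue it as a constant in $m$ for $\mathcal N(t)\le m\le\mu$. After a uniformly small change, which costs at most $\varepsilon/2$ in (16), we may assume that $\pi$ is smooth. Put $P=\pi\pi^\dagger$. Below, $C$ denotes constants depending only on $\mu$ and $\max\|P_m\|$.

**Step 2: the resting solitons.** Fix a small $\delta>0$. Choose distinct $\kappa_1,\dots,\kappa_n\in(0,\delta)$ with $\sum_a2\kappa_a=\mu$. Put $\mu_a=\sum_{b\le a}2\kappa_b$ and $\pi_a(t)=\pi(\mu_a,t)$. The Riemann sums
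$$\Sigma_a(t)=\sum_{b\le a}2\kappa_b\,\pi_b\pi_b^\dagger\qquad\text{satisfy}\qquad \Big\|\Sigma_a-\int_0^{\mu_a}P\,dm\Big\|\le C\delta.\tag{17}$$

Let $\hat B_b$ be the matrix (10) for $(\kappa_b,\pi_b(t))$. Let $y_a(t)$ be the unit vector along
$$[\hat B_{a-1}(\kappa_a)\cdots\hat B_1(\kappa_a)]^{-1}\pi_a(t).$$
Suppose the solitons $\kappa_b$ have the lines $(0,y_b(t))$ for $b\le a$ and $e_0$ for $b>a$. Peel the right ones first, and then $b=1,\dots,a$ in order. By (R) and (L), we obtain $S=\Sigma_a(t)$. By uniform continuity there is $\delta'\in(0,\delta)$ such that moving each of these $n$ lines by at most $2\delta'$ changes $S$ by at most $\delta$.

**Step 3: the controls.** Apply Lemma 4 to the paths $y_a$ with accuracy $\delta'$. Give control $s$ a vector $c_s$ along $W_{s-1}(\zeta_s)^{-1}p_s$, with length (15). Give the resting solitons the vectors $c_a=e^{-\kappa_aaD}y_a(0)$, and put $X_a=(a+\frac12)D$ for $a=0,\dots,n$. We shall choose $D$ first and then $\Theta$.

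Consider stage $r$ and $X\in[X_0,X_n]$. Omit control $r$, which costs at most $2\delta$ by (M). Replace the controls $s>r$ by right solitons and the controls $s<r$ by left solitons. For any given $D$, this costs at most $\delta$ once $\Theta$ is large.

Peel the right controls, and then the left controls in the order $s=1,\dots,r-1$. By the choice of $c_s$, control $s$ has the line $(0,p_s)$ when its turn comes. Therefore
$$\Big\|S(X,T)-\sum_{s<r}2\eta_sp_sp_s^\dagger-S^{(r)}(X,T)\Big\|\le3\delta.\tag{18}$$
Here $S^{(r)}$ belongs to the resting solitons alone, with
$$u_b=e^{\kappa_b(X-bD)+i\kappa_b^2T}\ \frac{W_{r-1}(\kappa_b)\,y_b(0)}{\prod_{s>r}\beta_s(\kappa_b)}.$$

The last fraction takes finitely many nonzero values, independent of $D$ and $\Theta$. For large $D$, the line of $(1,u_b)$ at $X=X_a$ is thus within $2\delta'$ of $(0,y_b(t))$ if $b\le a$, and within $2\delta'$ of $e_0$ if $b>a$. Hence $\|S^{(r)}(X_a,T)-\Sigma_a(t)\|\le\delta$.

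Fix such a $D$, and then $\Theta$. By Lemma 3, add one more soliton, of mass at most $\delta$, so that $q$ has no zeros. The sum over $s$ in (18) does not depend on $X$. So (17), (18) and (M) give, for all $a$ and $t$,
$$\Big\|S(X_a,\sigma t)-S(X_0,\sigma t)-\int_0^{\mu_a}P\,dm\Big\|\le C\delta.\tag{19}$$

**Step 4: the dispersion.** Let $m(X,t)=\int_{X_0}^X|q|^2dX'$. Taking the trace in (19) gives $|m(X_a,t)-\mu_a|\le C\delta$. In particular $m(X_n,t)>\mathcal N(t)$ for small $\delta$. Since $q$ has no zeros, the equation
$$m(X(x,t),t)=F(x,t)\tag{20}$$
defines a smooth function $X$ on the rectangle, with $X_x>0$.

Extend $\ln X_x$ smoothly so that it vanishes for $|x|\ge L+1$, and integrate to extend $X$. Set $k=\sigma/X_x^2$, and define $\psi$ by (5) with $A_j=1$. Differentiating (20) gives $|\psi|^2=\rho$.

**Step 5: convergence in $L^1$.** Let $\hat P(m,t)$ be the projection onto $q$ at the point with mass coordinate $m$. By (12), $dS=\hat P\,dm$. Consecutive points $m(X_a,t)$ are at most $C\delta$ apart, and $\|P\|=\|\hat P\|=1$. So (19) implies
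$$\|E(m)\|\le C\delta\quad\text{for }0\le m\le\mathcal N(t),\qquad\text{where } E(m)=\int_0^m(P-\hat P)\,dm'.$$

Both $P$ and $\hat P$ are rank-one projections. Hence
$$\|P-\hat P\|^2=4(1-\operatorname{tr}P\hat P)=4\operatorname{tr}[(P-\hat P)P].$$
Integration by parts now gives
$$\int_0^{\mathcal N}\|P-\hat P\|^2dm=4\operatorname{tr}[EP]\big|_{m=\mathcal N}-4\int_0^{\mathcal N}\operatorname{tr}[EP_m]\,dm\le C\delta.$$
Finally, $\psi\psi^\dagger=\rho\hat P$ and $dm=\rho\,dx$. By the Cauchy–Schwarz inequality, $\int_{-L}^L\|\psi\psi^\dagger-\rho P\|dx\le C\sqrt\delta$ for every $t$. Taking $\delta$ small proves (16). ∎

The value $\varepsilon=0$ cannot be reached by multi-solitons in general. Each $q_j$ is analytic in $X$ and has conserved mass. A component that vanishes on one interval at one time therefore vanishes identically.

### 4.4 Steering of positions

In Theorem 1, the controls enter and leave the window and act as a reservoir. To dispense with it, we let controls in component 1 transport solitons of the other components.

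**Lemma 5.** *Let $\kappa_a>0$ be distinct, let $j(a)\in\{2,\dots,N\}$, and let $y_a:[0,1]\to(0,1)$ be smooth, for $a=1,\dots,n$. Let $d,\delta>0$. There are $D,\sigma>0$ and a multi-soliton, made of solitons $\kappa_a$ with $c_a\parallel e_{j(a)}$ and controls with $c_s\parallel e_1$, such that*
$$\Big|S_{jj}(Dy,\sigma t)-\sum_{a:\ j(a)=j,\ y_a(t)<y}2\kappa_a\Big|\le\delta\tag{21}$$
*for all $j\ge2$, all $t\in[0,1]$, and all $y\in[-1,2]$ at distance at least $d$ from every $y_a(t)$.*

*Proof.* First take the resting solitons alone, with $|c_a|=e^{-\kappa_ax_a}$ and $|x_a-Dy_a(t)|\le1$. At $X=Dy$ and for large $D$, their lines are close to $(0,e_{j(a)})$ if $y_a(t)<y$, and close to $e_0$ otherwise. By (R), (L) and continuity, (21) then holds with $\delta/3$. Fix such a $D$.

Solve the Cauchy system
$$\sum_{\nu=1}^n\frac{h_\nu(t)}{\kappa_a^2+\nu^2}=D\,\dot y_a(t),\qquad a=1,\dots,n.\tag{22}$$
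In each time step of length $\Delta$, use $n$ controls with $2\eta=\Delta|h_\nu|+\Delta^2$ and $|\xi|=\nu+O(\Delta^2)$, where $h_\nu$ is evaluated at the start of the step. Take $\xi<0$ if $h_\nu\ge0$ and $\xi>0$ otherwise, and make all parameters distinct. Release the controls according to (15).

In stage $r$, omit control $r$ and replace the others by their limits. For small $\Delta$ and then large $\Theta$, this changes $S$ by at most $2\delta/3$ on $[-D,2D]$. The left controls contribute only to $S_{11}$. They do not affect the resting solitons, whose $e_1$ entries vanish. By (R), each right control replaces $x_a$ by $x_a-\ell_{sa}$, where
$$\ell_{sa}=-\frac{\ln|\beta_s(\kappa_a)|}{\kappa_a}=\frac{2\eta_s}{\kappa_a^2+\xi_s^2}+O(\Delta^2).$$

The right controls are those with $\xi_s<0$ and $s>r$, and those with $\xi_s>0$ and $s<r$. Choose $c_a$ so that $x_a=Dy_a(0)+\sum_{\xi_s<0}\ell_{sa}$ before peeling. After peeling, $x_a$ becomes
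$$Dy_a(0)+\sum_{s\le r,\ \xi_s<0}\ell_{sa}-\sum_{s<r,\ \xi_s>0}\ell_{sa}=Dy_a(t)+O(\Delta),$$
because the sums form a Riemann sum for the time integral of (22). For small $\Delta$ the error is at most 1, and the first paragraph applies. ∎

### 4.5 Designing a condensate without a reservoir

**Theorem 2.** *Let $N\ge2$. Let $\rho_1,\dots,\rho_N>0$ on $\mathbb R\times[0,1]$ be such that $\mathcal N_j(t)=\int\rho_j\,dx$ and $F_j=\mathcal N_j^{-1}\int_{-\infty}^x\rho_j\,dx'$ are finite and smooth. For every $\varepsilon>0$ there is a model (3), with constant $\sigma$, constant $A_j^2\mathcal N_j$, and $X(\cdot,t)$ mapping $\mathbb R$ onto $\mathbb R$, which has a multi-soliton $\psi$ with the following properties. For all $t\in[0,1]$ and all $j$, we have $\int|\psi_j|^2dx=\mathcal N_j$, and*
$$\int_{\mathbb R}\big|\,|\psi_1|^2-\rho_1\big|\,dx\le\varepsilon\mathcal N_1,\qquad \sup_x\Big|\int_{-\infty}^x\big(|\psi_j|^2-\rho_j\big)dx'\Big|\le\varepsilon\mathcal N_j.\tag{23}$$

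If the target particle numbers are constant, the model has no gain or loss and the system is closed.

*Proof.* **Step 1: discretization.** Define $H_j(y,t)$ by $H_j(F_1(x,t),t)=F_j(x,t)$, with $H_j=0$ for $y\le0$ and $H_j=1$ for $y\ge1$. These functions are continuous for $0<y<1$ and monotone in $y$, with the correct limits at $0$ and $1$. They are therefore jointly continuous, and have a common modulus of continuity $\omega$ in $y$. Note that $H_1(y)=y$ on $[0,1]$.

Fix a small $\delta>0$. Choose $Nn$ distinct numbers $\kappa_{j,a}\in(0,\delta)$ with $\sum_{a=1}^n2\kappa_{j,a}=1$ for each $j$. Define smooth paths $y_{j,a}(t)\in(0,1)$ by
$$H_j(y_{j,a}(t),t)=\kappa_{j,a}+\sum_{b<a}2\kappa_{j,b}.$$
The staircase $\sum_{a:\,y_{j,a}(t)<y}2\kappa_{j,a}$ is within $\delta$ of $H_j(y,t)$. The points $y_{1,a}$ do not depend on $t$.

Put $d=\delta/(4Nn)$. Call $y\in[-1,2]$ *admissible* at time $t$ if it is at distance at least $d$ from all $y_{j,a}(t)$. Every subinterval of $[-1,2]$ of length $\delta$ contains an admissible point. Consequently, a nondecreasing function from $\mathbb R$ to $[0,1]$ that is within $\delta$ of the $j$-th staircase at admissible points is everywhere within
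$$\delta_1=2\delta+\omega(\delta)$$
of $H_j(\cdot,t)$.

**Step 2: light solitons.** Apply Lemma 5 to the solitons with $j\ge2$. This gives $D$, $\sigma$ and a solution $q^{\rm light}$. All its vectors $c$ lie along coordinate axes, so (L) shows that $S^{\rm light}_{jj}$ increases from $0$ to $1$ for $j\ge2$. By Step 1,
$$|S_{jj}^{\rm light}(Dy,\sigma t)-H_j(y,t)|\le\delta_1\qquad(y\in\mathbb R,\ j\ge2).\tag{24}$$

**Step 3: heavy solitons.** Take $n$ resting solitons with parameters $\Lambda\kappa_{1,a}$ and vectors $\exp(-\Lambda\kappa_{1,a}Dy_{1,a})\,e_1$. As $\Lambda\to\infty$, their lines at admissible points tend to $e_0$ or $e_1$, uniformly in $T$. By the homogeneity of $\Gamma$ and Step 1, for large $\Lambda$,
$$|\Lambda^{-1}\operatorname{tr}S^{\rm heavy}(Dy,T)-H_1(y)|\le\delta_1\qquad(y\in\mathbb R).\tag{25}$$

Now form the multi-soliton containing both families, and peel the heavy solitons first. Their projections $P$ have ranges in the span of $e_0$ and $e_1$, so they add nothing to $S_{jj}$ for $j\ge2$. At each light parameter $\zeta$, a heavy factor (9) equals
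$$I-\frac{2\Lambda\kappa P}{\zeta+\Lambda\kappa}=I-2P+O(\Lambda^{-1}),$$
uniformly in $X$ and $T$.

The matrix $I-2P$ is unitary and fixes $e_2,\dots,e_N$. Up to $O(\Lambda^{-1})$, all light lines are therefore moved by one common unitary matrix that fixes these vectors. Unitary covariance and uniform continuity give $S_{jj}=S_{jj}^{\rm light}+o(1)$ for $j\ge2$, uniformly in $X$ and $T$. By (M), $\operatorname{tr}S-\operatorname{tr}S^{\rm heavy}$ is bounded independently of $\Lambda$.

Fix $\Lambda$ large, and use Lemma 3 to remove all zeros with one more soliton of mass at most $\delta$. Put $Q_j=\int|q_j|^2dX$ and $Q=\sum_jQ_j$. From (24) and (25), with absolute implied constants,
$$\frac{S_{jj}}{Q_j}=H_j\Big(\frac XD,t\Big)+O(\delta_1)\quad(j\ge2),\qquad \frac{\operatorname{tr}S}Q=H_1\Big(\frac XD\Big)+O(\delta_1),\qquad 1-\frac{Q_1}Q\le\delta.\tag{26}$$

**Step 4: the dispersion.** Define $X(x,t)$ by $\operatorname{tr}S(X,\sigma t)=Q\,F_1(x,t)$. This is a smooth increasing map of $\mathbb R$ onto $\mathbb R$. Set $k=\sigma/X_x^2$ and $A_j^2=Q_j/\mathcal N_j$. Then
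$$\frac{|\psi_j|^2}{\mathcal N_j}=\frac{X_x|q_j|^2}{Q_j},\qquad \frac{\rho_1}{\mathcal N_1}=\frac{X_x|q|^2}Q.$$
The particle numbers are exact. The $L^1$ distance between $|\psi_1|^2/\mathcal N_1$ and $\rho_1/\mathcal N_1$ is at most $2(1-Q_1/Q)\le2\delta$. This gives both bounds in (23) for $j=1$.

For $j\ge2$, the normalized cumulative density of $\psi_j$ is $S_{jj}/Q_j$, while the target is $F_j=H_j(\operatorname{tr}S/Q,\,t)$. Since $H_j(y,t)=H_j(H_1(y),t)$, (26) bounds their difference by $C\delta_1+\omega(C\delta_1)$, with $C$ absolute. This tends to zero with $\delta$. ∎

## 5. Discussion

We have extended the integrable model of [10] to any number of components and to arbitrary spatiotemporal dispersion, and proved a general form of the designer principle proposed there. The dispersion fixes the total density. Collisions with light solitons fix how that density is shared among the components. The light solitons are part of the initial state, so no field that distinguishes the components is needed in Theorem 1.

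The two theorems have different costs. Theorem 1 uses equal couplings and gives $L^1$ control of the full density matrix, but it places a possibly large reservoir outside the window. Some exchange with the exterior is unavoidable, because the target particle numbers in the window may vary. Theorem 2 has no reservoir, but controls components $2,\dots,N$ only through their cumulative densities. It also uses $A_1\gg A_j$ when the particle numbers are comparable. After rescaling the fields, this describes dilute minority components with equal couplings.

We do not know whether $L^1$ design on the whole line is always possible for a closed system with equal couplings and comparable particle numbers. We have also not bounded the number of solitons or the contrast of $k$, and we make no claim about stability or experimental feasibility.
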